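# Finite-Core Vortex Kinetics in Bose-Einstein Condensates on a Haldane Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point-vortex theories neglect the healing length, which is finite in every condensate. Here we determine its effect on a Haldane sphere, for any monopole charge and any number of singly quantized vortices and antivortices. The spins of the vortex-monopole composites still precess, but they tilt away from the cores and acquire a many-body interaction. Both effects are of second order in the ratio $\varepsilon$ of healing length to radius, up to a logarithm, and we obtain both in closed form. We prove that well-prepared solutions of the Gross-Pitaevskii equation follow the corrected law with a position error $O(\varepsilon^{3-\sigma})$ for every $\sigma>0$. For two vortices the error grows at most linearly in time, so the law remains accurate long after the point-vortex prediction has lost its phase. The correction breaks the scale invariance of the motion and the duality of the core trajectories.

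---

Quantized vortices reduce the flow of a superfluid to the motion of a few points. The accuracy of this reduction is limited by compressibility: a vortex expels atoms from its core, and the flow around it modulates the density everywhere.

The Haldane sphere [1] is a natural place to study this question, since it has no boundary and admits a net vorticity. Shell-shaped Bose-Einstein condensates (BECs) have been produced [2], and synthetic monopoles for them have been proposed [3]. Chen, Jiang, Yang, and Zheng [4] recently described vortices on this sphere as vortex-monopole composites whose spins precess under a logarithmic interaction. Their theory assumes uniform density, and it predicts scale-invariant motion and a vortex-antivortex duality. Their simulations of the Gross-Pitaevskii equation (GPE) show deviations that decrease with the interaction strength.

The leading-order vortex law has been proved in flat domains [5] and on simply connected surfaces without a monopole [6]. Rotating vortex states on the monopole-free sphere have also been studied [7]. Beyond leading order, Lucas and Surówka [8] derived a formal planar action with truncated cores, and Toikka and Brand [9] treated one vortex in a channel. The closest rigorous work is by del Pino, Juneman, and Musso [10]. They constructed planar solutions on a fixed time interval and located the zeros to $O(\varepsilon^{3-\sigma})$, with a correction that requires solving a wave equation.

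In this Letter, we show that on the Haldane sphere the same accuracy is reached by an autonomous spin Hamiltonian made of elementary functions. The estimate covers all initial states near an explicit wavefunction. It holds for times of order $|\ln\varepsilon|$ in general, and for all times for two vortices. The proofs are in the Supplementary Materials (SM).

*Bernoulli Function.* Set $\hbar=m=R=1$ and write $\Psi=\sqrt\rho\,e^{-i\lambda\rho t}u$, where $\lambda$ is the interaction strength. With $\varepsilon=(2\lambda\rho)^{-1/2}$, the GPE reads

$$2i\partial_tu=G(u)\equiv-D^2u+\varepsilon^{-2}(|u|^2-1)u.\tag{1}$$

Here $D$ is the covariant gradient for a monopole of charge $g$.

Consider vortices at $a=(\mathbf n_1,\mathbf n_2,\dots)$ with winding numbers $c_j=\pm1$ and $\sum_jc_j=2g$. Let $r_j=|\mathbf n-\mathbf n_j|$, $r_{ij}=|\mathbf n_i-\mathbf n_j|$, and $\ell_{ij}=\ln(r_{ij}^2/4)$. The uniform-density state $e$ of Ref. [4] has $|e|=1$ and $De=i\mathbf ve$, where

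$$\mathbf v=\mathbf n\times\nabla h,\qquad h=\sum_jc_jh_j,\qquad h_j=\ln(r_j/2).$$

Its interaction energy is $W=-\pi\sum_{i<j}c_ic_j\ell_{ij}$. Define

$$\mathbf A_j=\sum_{i\ne j}c_ic_j\frac{\mathbf n_j-\mathbf n_i}{r_{ij}^2},\qquad \mathbf B_j=\mathbf n_j\times\mathbf A_j,\qquad \boldsymbol\Phi_j=\mathbf B_j\times\mathbf n_j .\tag{2}$$

The point-vortex velocities are then $\mathbf V_j=c_j\mathbf B_j$.

When the cores move with velocities $b=(\mathbf b_j)$, the phase of $e$ changes at the rate

$$\tau[b]=\sum_jc_j(\mathbf n_j\times\mathbf b_j)\cdot\mathbf n/r_j^2,$$

up to a spatial constant. The Bernoulli function of the point-vortex flow is

$$P=|\mathbf v|^2+2\tau[V]-\bar P=\sum_jr_j^{-2}+q.\tag{3}$$

The simple poles cancel, so $q$ is bounded. We fix the constant $\bar P$ by $\int q=0$.

*Dressed Composites.* Let $f$ be the planar vortex profile [11]:

$$f''+f'/r-f/r^2+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1.$$

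It enters the motion only through the constant $\kappa$ in $\int_0^L(1-f^2)r\,dr=\ln L+\kappa+o(1)$, whose value is $\kappa\simeq0.881$ (End Matter). We put

$$\delta=\varepsilon\exp(-\kappa),\qquad \ell_{jj}\equiv\ell_0=\ln(\delta^2/4),$$

and write $\int'$ for the integral over the region where all $r_j>\delta$.

Our wavefunction is

$$U_a=Fe,\qquad F=\mathcal C_aF_0\big(1-\tfrac12\varepsilon^2F_0^2q\big),\qquad F_0=\prod_jf_j,\quad f_j=f(r_j/\varepsilon).\tag{4}$$

The constant $\mathcal C_a=1+O(\varepsilon^4\ln\varepsilon)$ makes $\int F^2$ equal to $M=4\pi-\sum_j\int(1-f_j^2)$, which is independent of $a$. We choose $\rho$ so that $\int|u|^2=M$. Using the mean density instead changes the laws below only beyond their stated accuracy.

The spin of a composite is $\boldsymbol l_j=c_j\mathbf N_j/2$, where the unit vector $\mathbf N_j$ is tilted away from the core:

$$\mathbf N_j\parallel\mathbf n_j+\varepsilon^2\mathbf s_j,\qquad \mathbf s_j=\Big[\frac1{2\pi}\int'\frac{P\,\mathbf n}{r_j^2}\Big]_{\perp}.\tag{5}$$

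Here $\perp$ denotes the part perpendicular to $\mathbf n_j$.

*Many-Body Interaction.* The corrected energy, as a function of the spin directions, is

$$H=W-\varepsilon^2\Lambda,\qquad\Lambda=\frac14\int'P^2 .\tag{6}$$

Although $P^2$ couples up to four vortices, both integrals are elementary. Let

$$k(x)=-\frac{\ln[(1-x)/2]}{1+x},\qquad \eta_j=\sum_ic_ic_j\ell_{ij},\qquad p_j=\sum_{i\ne j}\frac{\boldsymbol\Phi_i\cdot\mathbf n_j}{r_{ij}^2},$$

and let $k_{ij}$ and $k'_{ij}$ be $k$ and its derivative at $\mathbf n_i\cdot\mathbf n_j$. Unrestricted sums include $i=j$. Up to a constant and terms that contribute $O(\varepsilon^{3-\sigma})$ to the motion,

$$\begin{aligned}\frac\Lambda\pi={}&\sum_j\Big[(\eta_j-1)(\boldsymbol\Phi_j^2+p_j)+\frac{3-\ell_0}2\boldsymbol\Phi_j^2\Big]-\frac1{16}\Big(\sum_j\eta_j\Big)^2\\&-\frac12\sum_{i,j}\ell_{ij}(\mathbf A_i\cdot\mathbf A_j+\mathbf B_i\cdot\mathbf B_j)\\&+\sum_{i\ne j}\Big[k_{ij}\boldsymbol\Phi_i\cdot(\boldsymbol\Phi_j+gc_j\mathbf n_j)+k'_{ij}(\boldsymbol\Phi_i\cdot\mathbf n_j)(\boldsymbol\Phi_j\cdot\mathbf n_i)\Big],\end{aligned}\tag{7}$$

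$$\mathbf s_j=\frac{\ell_0-\eta_j}2\boldsymbol\Phi_j-\sum_{i\ne j}\Big[k_{ij}\boldsymbol\Phi_i+\Big(\frac{\eta_i}{2r_{ij}^2}+\frac{gc_ik_{ij}}2+k'_{ij}\boldsymbol\Phi_i\cdot\mathbf n_j\Big)\mathbf n_i\Big]_\perp .\tag{8}$$

These expressions contain no adjustable parameter.

*Corrected Kinetic Theory.* The spins obey

$$\dot{\boldsymbol l}_j=\frac1{4\pi}\nabla_{\boldsymbol l_j}H\times\boldsymbol l_j ,\tag{9}$$

and the cores are recovered by inverting Eq. (5). At $\varepsilon=0$ this is the law of Ref. [4]. We measure deviations from $U$ in the norm

$$\|w\|_*^2=\int\big[|Dw|^2+|w|^2+\varepsilon^{-2}(\mathrm{Re}\,\bar Uw)^2\big].$$

We say that $u$ has a vortex $c_j$ within a given distance of a point if, within that distance, there is a circle on which $u\neq0$ and $u$ winds $c_j$ times.

**Theorem 1.** Fix the $c_j=\pm1$, $r_0>0$, and $0<\sigma<1/8$. There is a constant $C$ such that the following holds for small $\varepsilon$. Let $u$ be a smooth solution of Eq. (1) with $\int|u|^2=M$ and $\|u(0)-U_{a_0}\|_*\le\varepsilon^2$. Let $a^*(t)=(\mathbf n_j^*(t))$ be the core positions given by Eqs. (5)–(9), with $a^*(0)=a_0$. As long as their mutual distances exceed $r_0$ and $0\le t\le|\ln\varepsilon|/(4C)$,

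$$\min_\gamma\|u(t)-e^{i\gamma}U_{a^*(t)}\|_{H^1}\le C\exp(Ct)\,\varepsilon^{2-\sigma},$$

and $u(t)$ has a vortex $c_j$ within $C\exp(Ct)\,\varepsilon^{3-\sigma}$ of each $\mathbf n^*_j(t)$.

For two vortices, Eq. (9) is a rigid rotation about $\boldsymbol l_1+\boldsymbol l_2$. Let $\theta$ be the angle between the cores, $\ell=2\ln\sin(\theta/2)$, and $\Phi^2=\frac14\cot^2(\theta/2)$. The angular frequencies of a like-signed pair ($|g|=1$) and of a dipole ($g=0$) are

$$\Omega_+=\frac{\cos(\theta/2)}{2\sin^2(\theta/2)}\Big\{1+\varepsilon^2\Big[\Phi^2(2-\ell+\ell_0)+\frac34+\frac\ell2+\frac{3\ell}{16\Phi^2}\Big]\Big\},\tag{10}$$

$$\Omega_-=\frac1{2\sin(\theta/2)}\Big\{1-\frac{\varepsilon^2}4(\ell_0+1)\Big\}.\tag{11}$$

**Theorem 2.** Take two vortices with fixed $0<\theta<\pi$ and initial data as in Theorem 1. For small $\varepsilon$ and all $t\ge0$, the solution stays within $C\varepsilon^{2-\sigma}$ in $H^1$ of the family $\{e^{i\gamma}U_a\}$. It has vortices $c_1,c_2$ within $C(1+t)\varepsilon^{3-\sigma}$ of the points that rotate with frequency (10) or (11).

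*Scale Invariance and Duality.* Both frequencies depend on the interaction strength. The dipole is sped up by the factor $1+\frac12\varepsilon^2\ln(2.93/\varepsilon)$, which is independent of its size, whereas the like-signed pair is slowed down. By Theorem 2, the point-vortex prediction is out of phase by an angle of order one at $t\sim1/(\varepsilon^2|\ln\varepsilon|)$. The corrected prediction remains accurate for $t\ll\varepsilon^{-3+\sigma}$.

For $10^5$ atoms and $\lambda=0.01$, values used in Ref. [4], one has $\varepsilon\simeq0.079$. The formulas then give a shift of $+1.1\%$ for a dipole and $-2.5\%$ for a like-signed pair at $\theta=\pi/3$.

The duality $(c_2,\mathbf N_2)\to(-c_2,-\mathbf N_2)$ still preserves the cones traced by the two spins, but it does not preserve the core trajectories. Indeed, Eq. (8) gives

$$\mathbf s_j=|\ln\varepsilon|\sum_{i\ne j}[\mathbf n_i]_\perp/r_{ij}^2+O(1),$$

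so each spin tilts toward the other cores whatever their signs. The cores of a like-signed pair therefore run outside their spin cones, and those of the dual dipole run inside.

The logarithm in Eq. (10) survives in the planar limit. The product of $q$ with the core terms $r_j^{-2}$ contributes to it, and this product is absent from the action of Ref. [8], where no logarithm was found. Our theorems do not cover multiply quantized vortices, collisions, or initial states with more sound than the hypothesis allows.

## End Matter

To obtain $\kappa$, multiply the profile equation by $rf$ and by $r^2f'$ and integrate. The second identity gives $\int_0^\infty(1-f^2)^2r\,dr=1$. The first then shows that the vortex energy inside radius $L$ is $\pi(\ln L+\kappa-\frac12)+o(1)$. Its known value $\pi\ln(1.464L)$ [12] yields $\kappa\simeq0.881$.

For two vortices put $c=c_1c_2$, $x=\cos\theta$, $r=r_{12}$, and $\hat\ell=\ell-\ell_0$. Then $\mathbf A_2=-\mathbf A_1$, $\mathbf B_2=-\mathbf B_1$, $\mathbf A_j^2=r^{-2}=\Phi^2+\frac14$, and $\mathbf B_j^2=\boldsymbol\Phi_j^2=\Phi^2$. Moreover,

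$$p_j=-c\Phi^2,\quad\eta_j=\ell_0+c\ell,\quad\boldsymbol\Phi_1\cdot\boldsymbol\Phi_2=-x\Phi^2,\quad\boldsymbol\Phi_1\cdot\mathbf n_2=-\tfrac c2(1+x),\quad gc_j=\tfrac{1+c}2 .$$

Equation (9) gives the frequency

$$\Omega=\Omega^0(\mathbf N_1\cdot\mathbf N_2)\big[1-c\,\varepsilon^2(1-x)\Lambda'(x)/\pi\big],\qquad\Omega^0(x)=\frac{\sqrt{(1+cx)/2}}{1-x},$$

to the stated order. The ingredients follow from Eqs. (7) and (8):

| | $c=+1$ | $c=-1$ |
|---|---|---|
| $\Lambda/\pi$ | $\Phi^2(5+3\hat\ell)-\frac14(\ell+\ell_0)^2+\frac32\ell$ | $\Phi^2(1-\hat\ell)-\frac14\hat\ell^2+\frac12\ell$ |
| $(1-x)\Lambda'/\pi$ | $\Phi^2(3\hat\ell+2)+\frac14(\hat\ell-1)+\ell$ | $\Phi^2(2-\hat\ell)+\frac14(\hat\ell-1)$ |
| $(\mathbf N_1\cdot\mathbf N_2-x)/(\varepsilon r)^2$ | $\Phi^2(\hat\ell+2)+\frac34\ell$ | $\Phi^2(\hat\ell-2)-\frac14\ell$ |
| $r^2\,d\ln\Omega^0/dx$ | $2+1/(4\Phi^2)$ | $1$ |

The relative frequency shift, divided by $\varepsilon^2$, is the product of the last two rows minus $c$ times the second. This gives Eqs. (10) and (11).

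---

# Supplementary Materials

We derive the effective Lagrangian and its closed form, and then prove the two theorems.

We write $u\cdot w=\mathrm{Re}\,\bar uw$, $\langle u,w\rangle=\int u\cdot w$, and $d=\varepsilon+\min_jr_j$. The operator $G$ is the gradient of

$$E(u)=\int\Big[\tfrac12|Du|^2+\tfrac1{4\varepsilon^2}(|u|^2-1)^2\Big].$$

The symbol $\varepsilon^{s-}$ stands for $\varepsilon^{s-\sigma}$ with arbitrary $\sigma>0$. Implicit constants may depend on $\sigma$, the $c_j$, and the minimal separation, but not on $\varepsilon$. By Hölder and Sobolev,

$$\int|w|\,d^{-s}\lesssim\varepsilon^{(2-s)-}\|w\|_{H^1}\qquad(s\ge2).\tag{S1}$$

We use the standard properties of the profile [11]: $f'>0$, $f(r)/r$ is a smooth positive function of $r^2$, and $f=1-1/(2r^2)+O(r^{-4})$, an expansion that may be differentiated.

## I. The effective Lagrangian

**Transport.** Let $\partial_b$ be the derivative in $a$ along $b$, with the phase convention $\partial_be=i\tau[b]e$. Choose a smooth divergence-free field $\mathbf X_b$, linear in $b$, that equals the rigid rotation $\boldsymbol\omega_j\times\mathbf n$ near each $\mathbf n_j$, where $\boldsymbol\omega_j=\mathbf n_j\times\mathbf b_j$. Cutting off the stream functions of these rotations gives such a field.

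The function $\chi_b=-\tau[b]-\mathbf X_b\cdot\mathbf v$ is smooth, because near $\mathbf n_j$ its singular terms sum to $-c_j\boldsymbol\omega_j\cdot\mathbf n/2$. Define

$$\mathcal D_b=\partial_b+\mathbf X_b\cdot D+i\chi_b,$$

acting on scalars as $\partial_b+\mathbf X_b\cdot\nabla$. It annihilates $e$, and it annihilates $r_j$ near $\mathbf n_j$. It therefore preserves the pointwise bounds below. Since $\partial_b\int=\int\mathcal D_b$, our expansions hold together with their derivatives in $a$.

Near $\mathbf n_j$ we have $\mathbf v-\mathbf X_V=c_j\mathbf n\times\nabla h_j+\mathbf Y$, with $\mathbf Y$ smooth and $\mathbf Y(\mathbf n_j)=0$. Since $|\nabla h_j|^2=r_j^{-2}-\frac14$,

$$P=|\mathbf v-\mathbf X_V|^2-|\mathbf X_V|^2-2\chi_V-\bar P=r_j^{-2}+2c_j(\mathbf n\times\nabla h_j)\cdot\mathbf Y+\text{smooth}.$$

Thus $r_j^2q$ is smooth and $O(r_j^2)$. Near $\mathbf n_j$, Eq. (4) then gives

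$$F=f_j(1+\varepsilon^2F_1),\qquad|\nabla^sF_1|\lesssim d^{-s},\qquad 2F_1+P-r_j^{-2}=O(\varepsilon^{2-}d^{-2}).\tag{S2}$$

**Expansion.** Let $L=\langle i\partial_tU,U\rangle-E(U)$. The uniform-density Lagrangian of Ref. [4] is $L_0=2\pi\sum_jc_j\dot\phi_j\cos\theta_j-W$, where $(\theta_j,\phi_j)$ are the polar angles of $\mathbf n_j$. Its first term is $\langle i\partial_te,e\rangle$. We have $\int\tau=0$, and $\bar P=W/2\pi+$ const by Eq. (S6) below. Hence, up to a constant,

$$L=\frac M{4\pi}L_0-\int F^2\tau[\dot a-V]-\frac12I(F),\qquad I(F)=\int\Big[|\nabla F|^2+PF^2+\frac{(F^2-1)^2}{2\varepsilon^2}\Big].$$

Put $m_j=1-f_j^2$. The area element about $\mathbf n_j$ is exactly $r_j\,dr_j\,d\phi$, so the definition of $\delta$ gives

$$\int m_j\,\mathcal A=\varepsilon^2\int_{r_j>\delta}r_j^{-2}\mathcal A+O(\varepsilon^3)\tag{S3}$$

whenever $\mathcal A$ is a bounded function of the angle plus $O(r_j)$. The rule also applies to $\tau[b]$, whose poles have zero angular mean. Since $1-F^2=\sum_jm_j+\varepsilon^2q+O(\varepsilon^{4-}d^{-2})$, we get

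$$-\int F^2\tau[b]=\varepsilon^2\int'P\,\tau[b]+O(\varepsilon^{3-}|b|).\tag{S4}$$

Next we expand $I$ about $F_0$. The profile equation gives

$$-\Delta F_0+PF_0+\varepsilon^{-2}(F_0^2-1)F_0=q+O(\varepsilon^2d^{-2}).$$

The terms linear and quadratic in $F-F_0$ are therefore $-\varepsilon^2\int q^2$ and $\frac12\varepsilon^2\int q^2$, with total error $O(\varepsilon^{4-})$. Within $I(F_0)$, Eq. (S3) gives

$$\int F_0^2q=-\varepsilon^2\sum_j\int'q\,r_j^{-2}+O(\varepsilon^3).$$

From the rest of $I(F_0)$ subtract the one-vortex integrals $\int[|\nabla f_j|^2+f_j^2/r_j^2+m_j^2/2\varepsilon^2]$, which are constants. In the region closest to $\mathbf n_j$, the remaining integrand is

$$-\big[m_j^2+\varepsilon^2|\nabla f_j|^2+\varepsilon^2f_j^2/r_j^2\big]\sum_{i\ne j}r_i^{-2}-\varepsilon^2\sum_{i<l;\ i,l\ne j}r_i^{-2}r_l^{-2}+O(\varepsilon^4d^{-3}).$$

By the profile equation, the bracket is $m_j-\frac12\varepsilon^2\Delta m_j+O(\varepsilon^4d^{-2})$. The Laplacian term contributes $O(\varepsilon^{4-})$ after integration by parts. By Eq. (S3), the integral is $-\varepsilon^2\sum_{i<l}\int'r_i^{-2}r_l^{-2}+O(\varepsilon^3)$.

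Adding the pieces gives $I(F)=\text{const}-\frac12\varepsilon^2\int'P^2+O(\varepsilon^{3-})$. With Eq. (S4),

$$\frac{4\pi}ML=L_0+\varepsilon^2\Lambda+2\pi\varepsilon^2\sum_jc_j\,\mathbf s_j\cdot\big[\mathbf n_j\times(\dot{\mathbf n}_j-\mathbf V_j)\big]+O(\varepsilon^{3-}),\tag{S5}$$

where the remainder is affine in $\dot a$. The Euler-Lagrange expression of $L_0$ is $2\pi c_j\mathbf n_j\times(\dot{\mathbf n}_j-\mathbf V_j)$. The substitution (5) therefore absorbs the third term, up to a total derivative, and leaves $L_0+\varepsilon^2\Lambda$ as a function of the $\mathbf N_j$.

Write $Z_b=\partial_bU$. Equation (S5) has two consequences:

- The symplectic form $2\langle iZ_b,Z_{b'}\rangle$ of $L$ converges to that of $L_0$, so it is uniformly nondegenerate.
- The Euler-Lagrange equation of $L$ has the form $\dot a=V_\varepsilon(a)=V+O(\varepsilon^{2-})$. In the variables $\mathbf N_j$ it agrees with Eq. (9) up to $O(\varepsilon^{3-})$.

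## II. The closed form of the interaction

Here we drop terms $O(\varepsilon^{1-})$, and "const" means independent of $a$.

**Two-vortex integrals.** We have $\Delta h_j=2\pi\delta_{\mathbf n_j}-\frac12$, $\int h_j=-2\pi$, and $\int h_j\mathbf n=-\pi\mathbf n_j$. These give

$$\int'\nabla h_i\cdot\nabla h_j=-\pi(\ell_{ij}+1),\tag{S6}$$

including the case $i=j$.

The integral $\int h_ih_j$ depends only on $x=\mathbf n_i\cdot\mathbf n_j$, and its Laplacian in $\mathbf n_i$ is $\pi(\ell_{ij}+1)$. One integration shows that its $x$-derivative is $\pi k(x)$.

For $\mathbf b\perp\mathbf n_j$ define $\Theta_j[\mathbf b]=\mathbf b\cdot\mathbf n/r_j^2=-\mathbf b\cdot\nabla_{\mathbf n_j}h_j$. This function is harmonic away from $\mathbf n_j$, and $\tau[V]=-\sum_j\Theta_j[\boldsymbol\Phi_j]$. Differentiating $\int h_ih_j$, and integrating directly when $i=j$, we find

$$\int h_i\Theta_j[\mathbf b]=-\pi k_{ij}\,\mathbf b\cdot\mathbf n_i\quad(i\ne j),\qquad\int h_j\Theta_j[\mathbf b]=0,$$

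$$\int'\Theta_i[\mathbf b]\Theta_j[\mathbf b']=\begin{cases}\pi\big[k_{ij}\mathbf b\cdot\mathbf b'+k'_{ij}(\mathbf b\cdot\mathbf n_j)(\mathbf b'\cdot\mathbf n_i)\big],&i\ne j,\\-\frac\pi2(\ell_0+1)\,\mathbf b\cdot\mathbf b',&i=j.\end{cases}\tag{S7}$$

**The cubic integral.** Away from the cores, $|\nabla h|^2=\frac12\Delta h^2+gh$. On the circle $r_i=\delta$, the mean of $h$ is $c_i\eta_i/2$, and its regular part has gradient $c_i\boldsymbol\Phi_i$. Green's formula gives

$$\int'|\nabla h|^2\Theta_j[\mathbf b]=-\pi(\eta_j+1)\,\mathbf b\cdot\boldsymbol\Phi_j-\pi\sum_{i\ne j}\Big(\frac{\eta_i}{r_{ij}^2}+gc_ik_{ij}\Big)\mathbf b\cdot\mathbf n_i .\tag{S8}$$

Since $2\pi\mathbf b\cdot\mathbf s_j=\int'P\,\Theta_j[\mathbf b]$, Eqs. (S7) and (S8) prove Eq. (8).

**The quartic integral.** Let $\circ$ denote the symmetric traceless part, and put $\mathsf T=(\nabla h\otimes\nabla h)^\circ$. Then $|\nabla h|^4=2|\mathsf T|^2$ and $\operatorname{div}\mathsf T=-g\nabla h$.

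In a stereographic coordinate $z$, put $y_j=2\partial_zh_j=(1+\bar zz_j)/[(z-z_j)(1+|z|^2)]$. Then

$$\frac{y_iy_j}{y_j-y_i}=\frac{(1+\bar zz_i)(1+\bar zz_j)}{(z_j-z_i)(1+|z|^2)^2}.$$

The right side represents the conformal Killing field that vanishes at $-\mathbf n_i$ and $-\mathbf n_j$ and equals $\nabla h_i$ at $\mathbf n_j$. That field is $[(\mathbf n_j-\mathbf n_i)^\top-(\mathbf n_j\times\mathbf n_i)\times\mathbf n]/2r_{ij}^2$, where $\top$ is the part tangent at $\mathbf n$. In addition, $(\nabla h_j\otimes\nabla h_j)^\circ=-\frac12(\nabla\nabla h_j)^\circ$. Summing over pairs gives

$$\mathsf T=(\nabla\boldsymbol\Xi)^\circ,\qquad\boldsymbol\Xi=\sum_j\big(h_j\mathbf C_j-\tfrac12\nabla h_j\big),\qquad\mathbf C_j=\mathbf A_j^\top+\mathbf B_j\times\mathbf n .$$

We now integrate by parts. On $r_j=\delta$, write $\boldsymbol\Xi=-\frac12\nabla h_j+\boldsymbol\Xi_j$, where $\boldsymbol\Xi_j$ is smooth once $h_j$ is replaced by its value $\ell_0/2$. The boundary integral of the first part is a constant, because the regular part of $h$ has constant Laplacian. Expanding the second part about $\mathbf n_j$ gives

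$$\int'|\nabla h|^4=2g\int'\boldsymbol\Xi\cdot\nabla h-\pi\sum_j\big[\operatorname{div}\boldsymbol\Xi_j+4\boldsymbol\Phi_j\cdot\boldsymbol\Xi_j\big](\mathbf n_j)+\text{const}.$$

To evaluate this we use $\sum_j\mathbf A_j=0$, $\mathbf A_j=\boldsymbol\Phi_j+(gc_j-\frac12)\mathbf n_j$, and

$$\mathbf A^\top\cdot\nabla h_i=\Theta_i[\mathbf A-(\mathbf A\cdot\mathbf n_i)\mathbf n_i]-\tfrac12\mathbf A\cdot(\mathbf n+\mathbf n_i).$$

With the two-vortex integrals, these yield

$$\int h_j\mathbf C_j\cdot\nabla h_i=\pi\ell_{ij}\mathbf A_j\cdot(\mathbf n_j-\mathbf n_i)+\pi\mathbf A_j\cdot(\mathbf n_i+\tfrac12\mathbf n_j),$$

and then

$$\begin{aligned}\int'\boldsymbol\Xi\cdot\nabla h&=\pi\sum_{i,j}c_i\ell_{ij}(gc_j-\mathbf A_j\cdot\mathbf n_i)+\text{const},\\\operatorname{div}\boldsymbol\Xi_j(\mathbf n_j)&=2p_j-\sum_i\ell_{ij}\mathbf A_i\cdot\mathbf n_j+\text{const},\\2\boldsymbol\Phi_j\cdot\boldsymbol\Xi_j(\mathbf n_j)&=\sum_i\ell_{ij}(\boldsymbol\Phi_j\cdot\mathbf A_i+\mathbf B_j\cdot\mathbf B_i)+\sum_{i\ne j}\boldsymbol\Phi_j\cdot\mathbf n_i/r_{ij}^2 .\end{aligned}$$

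Therefore

$$\int'|\nabla h|^4=2\pi\sum_{i,j}\ell_{ij}\big(g^2c_ic_j-\mathbf A_i\cdot\mathbf A_j-\mathbf B_i\cdot\mathbf B_j\big)-4\pi\sum_jp_j+\text{const}.\tag{S9}$$

Finally, $4\pi\bar P$ differs by a constant from $\int'|\nabla h|^2=-\pi(\sum_j\eta_j+4g^2)$. Hence

$$4\Lambda=\int'\big(|\nabla h|^2+2\tau[V]\big)^2-\frac\pi4\Big(\sum_j\eta_j+4g^2\Big)^2+\text{const}.$$

Inserting Eqs. (S7)–(S9) gives Eq. (7).

## III. The residual of the wavefunction

On the family $\{e^{i\gamma}U_a\}$, let $\partial_T$ be the derivative along the flow $\partial_TU=Z_{V_\varepsilon}-\frac i2\bar PU$. Define

$$\mathcal R=G(U)-2i\partial_TU,\qquad K=-i\mathbf X\cdot D+\chi,\qquad\mathcal D=\partial_T+iK,$$

where $\mathbf X=\mathbf X_{V_\varepsilon}$ and $\chi=\chi_{V_\varepsilon}+\bar P/2$. The operator $K$ is symmetric, and $\mathcal De=0$. The Euler-Lagrange equation and the constancy of $M$ give

$$\langle\mathcal R,Z_b\rangle=\langle U,Z_b\rangle=0 .$$

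We claim that

$$|\mathcal DU|\lesssim\varepsilon^2,\qquad|\mathcal R|+d|D\mathcal R|+|\mathcal D_b\mathcal R|\lesssim\varepsilon^{2-}d^{-2}\quad(|b|\lesssim1).\tag{S10}$$

The first bound follows from Eq. (S2). In the second we may replace $V_\varepsilon$ by $V$, since $Z_{V_\varepsilon-V}=O(\varepsilon^{2-}/d)$. Away from the cores, the bound follows from $F=1-\frac12\varepsilon^2P+O(\varepsilon^{4-})$. Near $\mathbf n_j$, with $r=r_j$, the profile equation reduces the residual to

$$\begin{aligned}&(1+\varepsilon^2F_1)\Big[\frac{\partial_r(r^3\partial_rf_j)}{4r}-2i\mathbf Y\cdot\nabla f_j+f_j\big(P-r^{-2}+f_j^2(2F_1+\varepsilon^2F_1^2)\big)\Big]e\\&\qquad-2\varepsilon^2\nabla F_1\cdot D(f_je)-\varepsilon^2f_je\,(\Delta F_1+2i\partial_VF_1).\end{aligned}$$

Each term obeys (S10), by Eq. (S2) and $|\mathbf Y|\lesssim r$.

For a smooth unit field $b(a)$, both $Z_b$ and $\mathcal DZ_b$ have the form $Z=(z_1+iz_2)e$ with $|z_1|\lesssim\varepsilon^2d^{-3}$ and $|z_2|\lesssim d^{-1}$. For any such $Z$,

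$$|\langle w,iZ\rangle|+|\langle w,U\rangle|\lesssim\varepsilon^{1-}\|w\|_*.\tag{S11}$$

To see this, use $\|U\cdot w\|_{L^2}\le\varepsilon\|w\|_*$ for the $z_2$ term outside the discs $r_j<\varepsilon$, and Eq. (S1) for the rest. Also $\|Z_b\|_*\lesssim\varepsilon^{-1}$.

We have $[\partial_b,\partial_T]U=Z_{b'}+i\vartheta U$ with bounded $b'$ and $\vartheta$. Differentiating the definition of $\mathcal R$ gives

$$G'(U)Z_b-2i\partial_TZ_b=\partial_b\mathcal R+2iZ_{b'}-2\vartheta U,$$

and $|\partial_b\mathcal R|\lesssim\varepsilon^{2-}d^{-3}$ by (S10). With $\mathcal L=G'(U)-2K$, it follows that

$$|\langle w,G'(U)Z_b-2i\partial_TZ_b\rangle|+|\langle w,\mathcal LZ_b\rangle|\lesssim\varepsilon^{1-}\|w\|_*.\tag{S12}$$

## IV. The coercivity of the energy

Let $Q(w)=\langle\mathcal Lw,w\rangle$. The idea of adding a transport term adapted to the moving vortices to the second variation is due to Ref. [10]. On the sphere it can be made an exact symmetry generator near each core.

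**Lemma.** Suppose that $\langle w,iU\rangle=0$ and $\langle w,iZ_b\rangle=0$ for all $b$. For small $\varepsilon$, $\|w\|_*^2\lesssim\varepsilon^{0-}Q(w)$. Moreover, for fixed $\varrho>0$ and any field $\mathbf Y'$ bounded in $C^1$,

$$\int|w|^2+\int_{\min r_j>\varrho}|Dw|^2+|\langle iw,\mathbf Y'\cdot Dw\rangle|\lesssim Q(w).\tag{S13}$$

*Step 1: an auxiliary norm.* For $\varphi\in H^1$ write $\varphi=U\psi$ with $\psi=\alpha+i\beta$. Let $\beta_j$ be the mean of $\beta$ over $\varepsilon<r_j<2\varepsilon$, and put $\varphi_j=\varphi-i\beta_jU$. Define

$$[\varphi]^2=\int_{\min r_j>\varepsilon}\Big(|\nabla\psi|^2+\frac{\alpha^2}{\varepsilon^2}\Big)+\sum_j\int_{r_j<2\varepsilon}\Big(|D\varphi_j|^2+\frac{|\varphi_j|^2}{\varepsilon^2}\Big)+\langle\varphi,iU\rangle^2 .$$

Extend $\beta$ harmonically into the discs $r_j<\varepsilon$, and call the result $\tilde\beta$. By the Poincaré inequality,

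$$\varphi=iU\tilde\beta+\varphi',\qquad\|\tilde\beta\|_{H^1}+\|\varphi'\|_{H^1}+\varepsilon^{-1}\|\varphi'\|_{L^2}\lesssim[\varphi].$$

Since $|DU|\lesssim1/d$, we get $\|\varphi\|_*+|\beta_j|\lesssim\varepsilon^{0-}[\varphi]$.

The left side of (S13), evaluated on $\varphi$, is $O([\varphi]^2)$. For its last term, the part containing only $\tilde\beta$ is $\int F^2\tilde\beta^2\,\mathbf Y'\cdot\mathbf v=O(\|\tilde\beta\|_{L^6}^2)$. After integration by parts, every other part contains an undifferentiated $\varphi'$.

*Step 2: splitting the form.* Let $\mathfrak q(\varphi)$ be the density of $Q$, and put $\mathbf j=F^2(\mathbf v-\mathbf X)$ and $\mathcal S=G(U)-2KU=\mathcal R+2i\mathcal DU$. Then $\operatorname{div}\mathbf j=-iU\cdot\mathcal S$, and direct expansion gives

$$\mathfrak q=\mathfrak p+\operatorname{div}\mathbf w+|\psi|^2U\cdot\mathcal S+2\alpha\beta\operatorname{div}\mathbf j,$$

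$$\mathfrak p=F^2|\nabla\psi|^2+2\varepsilon^{-2}F^4\alpha^2+4\alpha\,\mathbf j\cdot\nabla\beta,\qquad\mathbf w=|\psi|^2F\nabla F-2\alpha\beta\,\mathbf j .$$

The last two terms of $\mathfrak q$ are $O(|\mathcal S||\varphi|^2/F)$. By (S10), they integrate to $O(\varepsilon^{1-}[\varphi]^2)$.

Replacing $\varphi$ by $\varphi_j$ leaves $\mathfrak p$ unchanged. For smooth $\varphi$ it changes $\mathbf w$ by a bounded field, which has no flux into $\mathbf n_j$. Let $\zeta$ be a cutoff that rises from $0$ to $1$ as a fixed function of $r_j/\varepsilon\in[1,2]$. Then

$$Q(\varphi)=\int\zeta\,\mathfrak p+\sum_j\int_{r_j<2\varepsilon}\big[(1-\zeta)\mathfrak q(\varphi_j)-\nabla\zeta\cdot\mathbf w(\varphi_j)\big]+O(\varepsilon^{1-}[\varphi]^2).\tag{S14}$$

*Step 3: the planar form.* This step is the known nondegeneracy of the unit vortex [13], in the form we need. Let $Q_\infty$ be the explicit part of (S14) for the planar vortex $fe^{i\phi}$, with $\varepsilon=1$ and $K=0$. The antivortex follows by conjugation.

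The form $Q_\infty$ is continuous on the space where $\varphi\in H^1(r<2)$ and $\nabla\psi,\alpha\in L^2(r>1)$. Truncation and logarithmic cutoffs show that $C_c^\infty(\mathbb R^2\setminus0)$ is dense in this space. On that subspace, $Q_\infty=\int\mathfrak p$.

The mode $\alpha=\mathsf a(r)\cos s\phi$, $\beta=-\mathsf b(r)\sin s\phi$, and likewise its rotated partner, contributes a positive multiple of

$$\int f^2\Big[\mathsf a'^2+\mathsf b'^2+\frac{s^2(\mathsf a^2+\mathsf b^2)-4s\,\mathsf a\mathsf b}{r^2}+2f^2\mathsf a^2\Big]r\,dr .$$

For $s\ne1$ the integrand is nonnegative, and it vanishes only for a constant phase. For $s=1$, translation invariance gives the positive solution $(\mathsf a_0,\mathsf b_0)=(f'/f,1/r)$ of the Euler-Lagrange system. Writing $\mathsf a=\mathsf a_0\mathsf x$ and $\mathsf b=\mathsf b_0\mathsf y$ turns the integral into

$$\int f^2\big[\mathsf a_0^2\mathsf x'^2+\mathsf b_0^2\mathsf y'^2+2\mathsf a_0\mathsf b_0(\mathsf x-\mathsf y)^2/r^2\big]r\,dr .$$

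By density and Fatou's lemma, $Q_\infty\ge0$, and it can vanish only on the span of the phase mode and the two translation modes.

*Step 4: compactness.* We claim that

$$Q(\varphi)+\langle\varphi,iU\rangle^2\gtrsim[\varphi]^2\quad\text{if }\langle\varphi,(1-\zeta)Z_b\rangle=0\text{ for all }b.\tag{S15}$$

Otherwise there is a sequence $\varepsilon\to0$ with $[\varphi]=1$ along which the left side has nonpositive limit superior. Rescale each $\varphi_j$ by $\varepsilon$, in a radial gauge, and pass to weak limits $\varphi_j^\infty$.

In (S14), the nonnegative terms $\zeta F^2|\nabla\psi|^2$, $2\zeta\varepsilon^{-2}F^4\alpha^2$, and $(1-\zeta)|D\varphi_j|^2$ are lower semicontinuous. All other terms converge, by local compactness in $L^2$ and the tail bound

$$\int_{\min r_j>s\varepsilon}|\alpha\,\mathbf j\cdot\nabla\beta|\lesssim1/s.$$

Hence $\sum_jQ_\infty(\varphi_j^\infty)\le0$, and each limit is a combination of phase and translation modes. The subtraction of $\beta_j$ excludes the phase mode. The orthogonality condition excludes the translations: it passes to the limit because the subtracted term contributes only $O(\varepsilon|\beta_j|)$ after rescaling.

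All limits therefore vanish, so the convergent terms tend to zero. The nonnegative terms and $\langle\varphi,iU\rangle$ must then tend to zero as well. This contradicts $[\varphi]=1$.

*Step 5: conclusion.* Write $w=\varphi+Z_b$ with $\varphi$ as in (S15). The hypothesis, Eq. (S11), and the nondegeneracy of the symplectic form give $|b|\lesssim\varepsilon^{1-}[\varphi]$ and $|\langle\varphi,iU\rangle|\lesssim|b|$. By (S12) and (S15),

$$Q(w)=Q(\varphi)+O(\varepsilon^{2-}[\varphi]^2)\gtrsim[\varphi]^2.$$

Finally, $\|Z_b\|_*\lesssim\varepsilon^{0-}[\varphi]$, while $Z_b$ is $O(\varepsilon^{1-}[\varphi])$ in $L^2$ and, away from the cores, in $H^1$. Step 1 now gives both assertions. ∎

## V. The error estimate for the vortex motion

We use a symplectic decomposition, as in Ref. [14]. Write $u=U+w$, with $U=e^{i\gamma}U_a$ and $w$ satisfying the hypothesis of the Lemma.

At $t=0$, Eq. (S11) and the implicit function theorem give such a decomposition with $|a-a_0|\lesssim\varepsilon^{3-}$ and $|\gamma|+\|w\|_*\lesssim\varepsilon^{2-}$. It continues as long as $\|w\|_*\le\varepsilon^{3/2}$ and the cores stay separated. We work on this time interval.

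**Modulation equations.** Write $\dot U=\partial_TU+Z_y+i\nu U$, so that $y=\dot a-V_\varepsilon(a)$. Then

$$2i\dot w=G'(U)w+\mathcal R+\Gamma-2iZ_y+2\nu U,\qquad\Gamma=\varepsilon^{-2}\big[|w|^2U+(2U\cdot w+|w|^2)w\big].$$

Differentiating the orthogonality conditions gives

$$\begin{aligned}2\langle iZ_y,Z_b\rangle&=\langle w,G'(U)Z_b-2i\partial_TZ_b\rangle+\langle\Gamma,Z_b\rangle-2\langle w,i\partial_yZ_b\rangle+2\nu\langle w,Z_b\rangle,\\2\nu\langle U,u\rangle&=2\langle iZ_y,U\rangle-\langle\mathcal R,u\rangle-2\varepsilon^{-2}\langle w,F^2U\rangle-\langle\Gamma,U\rangle .\end{aligned}$$

Since $|U\cdot Z_b|\lesssim\varepsilon^2d^{-3}$ and $|Z_b|\lesssim1/d$, we have $|\langle\Gamma,Z_b\rangle|\lesssim\varepsilon^{-1-}\|w\|_*^2$. Also $|\partial_yZ_b|\lesssim|y|d^{-2}$. With (S12), we obtain

$$|y|\lesssim\varepsilon^{1-}\|w\|_*+\varepsilon^{-1-}\|w\|_*^2,\qquad|\nu|\lesssim\varepsilon^{2-}+\varepsilon^{-1}\|w\|_*.\tag{S16}$$

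**Relative energy.** Define

$$\begin{aligned}\mathcal H(U,w)&=E(U+w)-E(U)-2\langle i\partial_TU,w\rangle-\langle Kw,w\rangle\\&=\tfrac12Q(w)+\langle\mathcal R,w\rangle+\varepsilon^{-2}\int\big(U\cdot w\,|w|^2+\tfrac14|w|^4\big).\end{aligned}$$

The last two terms are $O(\varepsilon^{2-}\|w\|_*+\varepsilon^{1/2}\|w\|_*^2)$. The Lemma therefore gives

$$Q(w)\le4\mathcal H+O(\varepsilon^{4-}),\qquad\mathcal H|_{t=0}\lesssim\varepsilon^{4-}.\tag{S17}$$

The velocity of the pair $(U,w)$ splits as

$$(\dot U,\dot w)=\big(0,\nabla_w\mathcal H/2i\big)+(\partial_TU,-iKw)+(Z_y,-Z_y)+\nu(iU,-iU).$$

We estimate the four contributions to $\dot{\mathcal H}$.

1. The first vanishes, because $\langle v,iv\rangle=0$ for every $v$.

2. The second transports $w$ by an area-preserving flow and a phase, with $\mathcal Dw=0$. The gradient energy changes by $-\int\nabla_rX_s\,D_rw\cdot D_sw+\langle iw,\mathbf Y'\cdot Dw\rangle$, where the smooth field $\mathbf Y'$ comes from $\nabla\chi$ and the monopole field. The symmetric part of $\nabla\mathbf X$ vanishes near the cores. These terms and $\langle(\partial_TK)w,w\rangle$ are thus $O(Q(w))$ by (S13). The other terms change only through $\mathcal DU$ and $\mathcal D\mathcal R$. By (S10), they contribute $O(\int(|w|^2+|w|^3)+\varepsilon^{2-}\|w\|_*)$.

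3. Since $\langle\mathcal R,Z_y\rangle=0$, the third equals $-2\langle i\mathcal DZ_y+i[\partial_y,\partial_T]U,w\rangle-\langle(\partial_yK)w,w\rangle$. By (S11), it is $O(|y|(\varepsilon^{1-}\|w\|_*+\|w\|_*^2))$.

4. The fourth equals $2\nu\langle\mathcal DU,w\rangle=O(\varepsilon^2|\nu|\,\|w\|_*)$.

With (S16) and (S17), these give $\dot{\mathcal H}\le C\mathcal H+O(\varepsilon^{4-})$, with $C$ independent of $\varepsilon$. By Gronwall's inequality,

$$\|w\|_*^2\lesssim\exp(Ct)\,\varepsilon^{4-},\qquad|\dot a-V_\varepsilon(a)|\lesssim\exp(Ct)\,\varepsilon^{3-}.$$

By Section I, the spins of $a(t)$ satisfy Eq. (9) up to the same error. A second use of Gronwall's inequality, with a larger $C$, gives $|a-a^*|\lesssim\exp(Ct)\,\varepsilon^{3-}$. For $t\le|\ln\varepsilon|/(4C)$, these bounds keep $\|w\|_*$ strictly below $\varepsilon^{3/2}$ and keep the cores separated. The decomposition thus persists on the whole interval. The $H^1$ estimate follows from $\|Z_b\|_*\lesssim|b|/\varepsilon$.

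To locate the vortices, let $\varrho=\exp(Ct)\,\varepsilon^{3-\sigma}$. By Fubini and Sobolev, there is a circle about $\mathbf n_j$ of radius between $\varrho$ and $2\varrho$ on which

$$|w|\lesssim\varepsilon^{0-}\|w\|_{H^1}\ll\varrho/\varepsilon\lesssim|U|.$$

On this circle $u$ does not vanish and has the winding number of $U$. This proves Theorem 1. ∎

## VI. The two-vortex motion for all times

Let $\hat{\mathbf L}=-i\mathbf n\times D-g\mathbf n$. The angular momentum $\mathbf J(u)=\langle u,\hat{\mathbf L}u\rangle$ is conserved.

The family $\{e^{i\gamma}U_a\}$ is rotation invariant, so $E(U)$ and $|\mathbf J(U)|$ depend only on $\theta$. Moreover, $\mathbf J(U)=2\pi(c_1\mathbf n_1+c_2\mathbf n_2)+o(1)$, together with its derivatives. Near the initial angle, $|\mathbf J(U)|$ is therefore nonzero and has nonzero $\theta$-derivative. Hence $E(U)=\mathcal E(\mathbf J(U))$ for a radial function $\mathcal E$ with bounded derivatives.

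Put $\boldsymbol\Omega=\nabla\mathcal E(\mathbf J(U))$. Then $\langle G(U)-2\boldsymbol\Omega\cdot\hat{\mathbf L}U,Z_b\rangle=0$ for all $b$. By nondegeneracy of the symplectic form,

$$\partial_TU=-i(\boldsymbol\Omega\cdot\hat{\mathbf L}+\mu)U$$

with bounded real $\mu$. We may now take $K=\boldsymbol\Omega\cdot\hat{\mathbf L}+\mu$. Its transport field is a rigid rotation that carries both cores, and $\mathcal DU=0$. The Lemma, (S16), and (S17) therefore remain valid.

Since $u$ and $U$ have equal norms, $2\langle U,w\rangle=-\int|w|^2$. Each component of $\hat{\mathbf L}U$ is a bounded real combination of $U$ and the $iZ_b$. The orthogonality conditions thus give

$$\mathbf J(u)-\mathbf J(U)=O(\|w\|_*^2).\tag{S18}$$

Using $i\partial_TU=KU$, we find

$$\mathcal H=E(u)-E(U)-\boldsymbol\Omega\cdot[\mathbf J(u)-\mathbf J(U)]=E(u)-\mathcal E(\mathbf J(u))+O(\|w\|_*^4).$$

The first two terms on the right are conserved. By (S17) and the Lemma, $\|w\|_*\lesssim\varepsilon^{2-}$. By (S18), $\theta$ and $\boldsymbol\Omega$ stay within $O(\varepsilon^{4-})$ of their initial values. The decomposition therefore persists for all times, and (S16) gives

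$$\dot{\mathbf n}_j=\boldsymbol\Omega(0)\times\mathbf n_j+O(\varepsilon^{3-})$$

uniformly in $t$.

The vectors $\mathbf n_1$ and $\mathbf n_2$ are linearly independent. Section I then shows that $\boldsymbol\Omega(0)$ agrees with the rotation vector of Eq. (9) up to $O(\varepsilon^{3-})$. Integrating in the rotating frame bounds the position error by $O((1+t)\varepsilon^{3-})$. The vortices are located as in Section V, which proves Theorem 2. ∎
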